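\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb R^n}
\newcommand{\SL}{\sqrt L}
\newcommand{\A}{\mathcal A}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\allowdisplaybreaks

\begin{document}

\title[Optimal weighted estimates for area integrals]{Optimal hypotheses and optimal apertures in weighted estimates for area integrals associated to self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B20, 35K08}
\keywords{Weighted norm inequalities, area integral, heat kernel, finite propagation speed, $g^*_\mu$ function, $A_p$ weights.}

\begin{abstract}
Let $L$ be an injective non-negative self-adjoint operator on $L^2(\RN)$ with finite propagation speed. For each $p$ we determine when the heat area integral of $L$ satisfies the inequalities of Chang--Wilson--Wolff type with arbitrary weights. No further condition is needed for $p\ge2$. The necessary and sufficient condition is an $L^p$--$L^2$ bound for the semigroup when $1<p<2$, and the Gaussian bound when $p=1$. For the vertical area integrals, the pointwise gradient bound assumed by Gong and Yan is replaced by a necessary $L^2$ inequality. We allow an arbitrary decreasing profile in place of the cone and find the optimal dependence on it, also jointly with the $A_p$ constant of the weight. As an application, the sharp $A_p$ exponent of the critical function $g_2^*$ is $\max\{p,3\}/(2p-2)$. For the Poisson and heat kernels this answers a question of Lerner.
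\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf 1.1. Background.}
Let $M$ be the uncentered Hardy--Littlewood maximal operator. If $T$ is the classical Lusin area integral, then for every weight $w$, that is, every $0\le w\in L^1_{\rm loc}(\RN)$,
\begin{align}
\int (Tf)^pw\,dx&\le C\int|f|^pMw\,dx, &&1<p\le2,\label{a}\\
w(\{Tf>\lambda\})&\le \frac C\lambda\int|f|Mw\,dx, &&\lambda>0,\label{b}\\
\int (Tf)^pw\,dx&\le C\int|f|^p(Mw)^{p/2}w^{1-p/2}\,dx, &&2<p<\infty.\label{c}
\end{align}
These results go back to Chang, Wilson and Wolff \cite{CWW} and Chanillo and Wheeden \cite{CW}. Gong and Yan \cite{GY} extended them to the horizontal area integrals of a non-negative self-adjoint operator $L$ whose heat kernel satisfies
\begin{equation}
|p_t(x,y)|\le Ct^{-n/2}e^{-|x-y|^2/ct}.\tag{$GE$}
\end{equation}
For the vertical area integrals they also assumed
\begin{equation}
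|\nabla_xp_t(x,y)|\le Ct^{-(n+1)/2}e^{-|x-y|^2/ct}.\tag{$G$}
\end{equation}
Their proof passes through a $g^*_\mu$ function with $\mu>3$.

Under Gaussian bounds, Bui and Duong \cite{BD} later proved that the area integral of aperture $\alpha\ge1$ has norm at most $C\alpha^n[w]_{A_p}^{\beta_p}$ on $L^p(w)$, where
$$
\beta_p=\max\{1/2,\,1/(p-1)\}.
$$
Cao, Si and Zhang \cite{CSZ} obtained \eqref{a} and \eqref{c} with norm $C\alpha^n$. Both papers allow operators that are not self-adjoint and treat $g_\mu^*$ for $\mu>2$. Without pointwise kernel bounds, unweighted and $A_p$ estimates for square functions are known in open ranges of $p$ determined by off-diagonal estimates; see \cite{AHM,MP,BBR}.

For convolution kernels, the bound $\alpha^n[w]_{A_p}^{\beta_p}$ is due to Lerner \cite{Le}, and Zorin-Kranich \cite{Z} found the optimal dependence on the aperture for intrinsic square functions. The critical function $g_2^*$ is bounded on $L^p(w)$ for $w\in A_p$ by Muckenhoupt and Wheeden \cite{MW}. Lerner \cite[after Corollary 1.2]{Le} left open the sharp dependence of its norm on $[w]_{A_p}$.

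We address two questions. Which hypotheses on $L$ do \eqref{a}--\eqref{c} require? How far can the cone be widened, and at what cost?

\medskip
\noindent{\bf 1.2. Assumptions, notation and definitions.}
Throughout, $L$ is an injective non-negative self-adjoint operator on $L^2(\RN)$ with finite propagation speed: for some $c_0\ge1$,
\begin{equation}
\chi_E\cos(t\SL)\chi_F=0\quad\text{whenever } d(E,F)>c_0|t|.\tag{$FS$}
\end{equation}
This is equivalent to the Davies--Gaffney estimate $\|\chi_Ee^{-tL}\chi_F\|_{2\to2}\le Ce^{-d(E,F)^2/ct}$; see \cite{CS,Si}. For $1\le p\le2$ put $\gamma_p=n(1/p-1/2)$. We consider the conditions
\begin{gather}
\|e^{-t^2L}\|_{p\to2}\le Ct^{-\gamma_p}\quad\text{for all }t>0,\tag{$E_p$}\\
D(L)\subset W^{1,2}(\RN)\quad\text{and}\quad\|\nabla u\|_2^2\le C\|u\|_2\|Lu\|_2,\tag{$G_2$}\\
(E_r)\text{ holds for some $r\in[1,2]$ with }n/r'<1.\tag{$P$}
\end{gather}
Condition $(E_2)$ always holds. By \cite{CS,Si}, $(GE)$ is equivalent to $(FS)$ together with $(E_1)$. It also implies injectivity and $(P)$, so our setting contains that of \cite{GY}. Condition $(G)$ implies $(G_2)$ (see Section 2). But $(G_2)$ holds, for example, for every real symmetric uniformly elliptic operator $-{\rm div}(A\nabla)$ with bounded measurable coefficients, where $(G)$ may fail.

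A \emph{profile} is a non-increasing function $\phi:[0,\infty)\to[0,\infty)$ that is a positive constant on $[0,1]$. Set
$$
\A_\phi F(x)=\Big(\iint_{\mathbb R^{n+1}_+}\phi\Big(\frac{|x-y|}t\Big)|F(y,t)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
$$
For $T=s_H,s_P,S_H,S_P$ let $\Theta_t$ be, respectively,
$$
t^2Le^{-t^2L},\qquad t\SL e^{-t\SL},\qquad t\nabla e^{-t^2L},\qquad t\nabla e^{-t\SL}.
$$
For $f\in L^2(\RN)$ define $T_\phi f=\A_\phi(\Theta f)$, where $\Theta f(y,t)=\Theta_tf(y)$. The area integral $T$ itself corresponds to $\phi=\chi_{[0,1]}$. The profile $\chi_{[0,\alpha]}$ gives aperture $\alpha$, and $\min\{1,u^{-n\mu}\}$ gives the $g^*_\mu$ function, up to constants. We measure profiles by
$$
[\phi]_{p,q}=\big\|(2^{jn/p}\phi_j^{1/2})_{j\ge0}\big\|_{\ell^q},\qquad\phi_j=\phi(2^j),
$$
which is comparable to the norm of $\phi(|x|)^{1/2}$ in the Lorentz space $L^{p,q}(\RN)$.

We call $T$ \emph{admissible} in the following cases: $s_H$ always; $S_H$ if $(G_2)$ holds; $s_P$ if $(P)$ holds; $S_P$ if both $(G_2)$ and $(P)$ hold.

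\medskip
\noindent{\bf 1.3. Statement of the main results.}
The first two theorems give the exact hypotheses for Theorems 1.1 and 1.2 of \cite{GY}. Inequalities \eqref{a}--\eqref{c} are understood for all weights $w$ and all $f\in L^2(\RN)$.

\begin{theorem}\label{th1}
Let $L$ satisfy $(FS)$ and let $T=s_H$.
\begin{itemize}
\item[(i)] Inequality \eqref{a} holds for $p=2$, and \eqref{c} holds for all $p>2$.
\item[(ii)] For each $1<p<2$, the following are equivalent: inequality \eqref{a}; the unweighted weak type $(p,p)$ of $T$; condition $(E_p)$.
\item[(iii)] The following are equivalent: inequality \eqref{b}; the unweighted weak type $(1,1)$ of $T$; condition $(GE)$.
\end{itemize}
For $T=s_P$, part {\rm(iii)} holds, and so does part {\rm(ii)} when $p\le n/(n-1)$.
\end{theorem}

The last restriction cannot be relaxed when $n\ge5$; see Remark (i) at the end of the paper.

\begin{theorem}\label{th2}
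Let $L$ satisfy $(GE)$ and let $T$ be $S_H$ or $S_P$. Then \eqref{a}, \eqref{b} and \eqref{c} all hold if and only if $(G_2)$ holds.
\end{theorem}

The sufficiency parts are special cases of the next result.

\begin{theorem}\label{th3}
Let $L$ satisfy $(FS)$ and let $T$ be admissible. The following estimates hold with $C$ independent of the profile $\phi$, the weight $w$ and $f\in L^2(\RN)$.
\begin{itemize}
\item[(a)] If $1<p\le2$ and $(E_p)$ holds, then $\|T_\phi f\|_{L^p(w)}\le C[\phi]_{p,p}\|f\|_{L^p(Mw)}$.
\item[(b)] If $1<p<2$ and $(E_p)$ holds, then $\|T_\phi f\|_{L^{p,\infty}(w)}\le C[\phi]_{p,\infty}\|f\|_{L^p(Mw)}$.
\item[(c)] If $(E_1)$ holds, then $\|T_\phi f\|_{L^{1,\infty}(w)}\le C[\phi]_{1,2}\|f\|_{L^1(Mw)}$.
\item[(d)] If $2<p<\infty$, then $\|T_\phi f\|_{L^p(w)}\le C[\phi]_{2,2}\|f\|_{L^p((Mw)^{p/2}w^{1-p/2})}$.
\end{itemize}
Already for $w=1$, the best constants are at least a fixed multiple of the stated functionals of $\phi$. This is so for every $L$ in {\rm(a)} and {\rm(b)}, and for $L=-\Delta$ in {\rm(c)} and {\rm(d)}.
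\end{theorem}

For $g_\mu^*$, the four parts apply exactly when $\mu>2/p$, $\mu\ge2/p$, $\mu>2$ and $\mu>1$, respectively. For the Laplacian these ranges are classical \cite{Fe,MW,CW}; part (b) extends C. Fefferman's endpoint theorem.

Our last theorem gives the joint dependence on the profile and the weight. Recall that $[w]_{A_p}=\sup_Q\av wQ\av{w^{-1/(p-1)}}Q^{p-1}$, where $\av gE$ is the mean of $g$ over $E$. Put
$$
\Lambda_\varepsilon(\phi)=\Big(\sum_{j\ge0}2^{2j(n-\varepsilon)}\phi_j\Big)^{1/2},\qquad
N_p(\phi,K)=\sup_{[w]_{A_p}\le K}\|T_\phi\|_{L^p(w)\to L^p(w)}.
$$

\begin{theorem}\label{th4}
Let $L$ satisfy $(GE)$, let $T$ be admissible and let $1<p<\infty$. There are $c,C,K_0>0$, independent of $\phi$, such that for all $K\ge1$,
$$
N_p(\phi,K)\le CK^{\beta_p}\Lambda_{\varepsilon}(\phi)\quad\text{with }\varepsilon=cK^{-1/(p-1)}.
$$
If $L=-\Delta$, then for all $K\ge K_0$,
$$
N_p(\phi,K)\ge cK^{\beta_p}\Lambda_{\varepsilon}(\phi)\quad\text{with }\varepsilon=CK^{-1/(p-1)}.
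$$
\end{theorem}

For a cone, $\Lambda_\varepsilon(\phi)\approx\alpha^{n-\varepsilon}$, which improves the factor $\alpha^n$ of \cite{Le,BD}. For $g_2^*$ we have $\Lambda_\varepsilon(\phi)\approx\varepsilon^{-1/2}$, and this gives the following.

\begin{cor}
Under the assumptions of Theorem~\ref{th4}, the function $g_2^*$ associated to $T$ satisfies
$$
\|g_2^*f\|_{L^p(w)}\le C[w]_{A_p}^{\frac{\max\{p,3\}}{2(p-1)}}\|f\|_{L^p(w)}.
$$
When $L=-\Delta$, this bound is attained up to a constant for every $1<p<\infty$.
\end{cor}

Three points in the proofs deserve mention. First, each $T_\phi$ is dominated by square functions with compactly supported kernels and \emph{comparable profiles}, so nothing is lost in passing to the auxiliary function. Second, $(E_p)$ is an open condition for $1<p<2$, which is why Theorem~\ref{th1}(ii) has no endpoint gap. We obtain this from Gehring's lemma, as Auscher and Coulhon \cite{AC} did for Riesz transforms. Third, for $p>3$ the extremal weights in Theorem~\ref{th4} combine one singularity of $w$ with a sequence of singularities of the dual weight. The weighted $L^2$ argument is that of \cite{CWW,GY}, and the weak-type argument uses the decomposition of Duong and McIntosh \cite{DM} in the form of \cite{BK,GY}.

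Section 2 contains the local estimates and the openness of $(E_p)$. Section 3 introduces the auxiliary square functions. Theorems \ref{th1}--\ref{th3} are proved in Section 4, and Theorem~\ref{th4} in Section 5. Constants $c$ and $C$ may change from line to line and never depend on $f$, $w$ or $\phi$.

\section{Notation and preliminaries}

Replacing $L$ by $c_0^{-2}L$ can only increase $T_\phi f$, up to a constant factor, because $\phi$ is non-increasing. So we take $c_0=1$ in all upper bounds.

By interpolation, $(E_r)$ implies $(E_p)$ uniformly for $r\le p\le2$. The formula
$$
(1+t^2L)^{-m}=\frac1{(m-1)!}\int_0^\infty e^{-u}u^{m-1}e^{-ut^2L}\,du
$$
shows that $(E_p)$ implies
\begin{equation}\label{res}
\|(1+t^2L)^{-n}\|_{p\to2}=\|(1+t^2L)^{-n}\|_{2\to p'}\le Ct^{-\gamma_p}.
\end{equation}
Optimizing in $t$ shows that $(G_2)$ is equivalent to
\begin{equation}\label{gres}
\sup_{t>0}\|t\nabla(1+t^2L)^{-1}\|_{2\to2}<\infty.
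\end{equation}
By Schur's test, $(G)$ gives $\|\nabla e^{-tL}\|_{2\to2}\le Ct^{-1/2}$, and hence \eqref{gres}.

Call a bounded operator $U$ on $L^2$ \emph{$t$-local} if $\chi_EU\chi_F=0$ whenever $d(E,F)>t$. Then the values of $Uf$ on $E$ depend only on the values of $f$ on $\{x:d(x,E)\le t\}$. If $\eta$ is even and $\widehat\eta\in L^1$ is supported in $[-1,1]$, then $\eta(t\SL)$ is $t$-local, by Fourier inversion and $(FS)$. So is $\nabla\eta(t\SL)$ when it is bounded.

Fix an even Schwartz function $\Phi$ with $\widehat\Phi$ supported in $(-1,1)$ and $1-\Phi(s)=O(s^{2n})$ at $0$. Let $\widetilde\Phi(s)=s^{-2n}(1-\Phi(s))$. This function is even, entire of exponential type at most $1$, and $O((1+s^2)^{-n})$ on $\mathbb R$. By the Paley--Wiener theorem, $\widetilde\Phi(t\SL)$ is $t$-local.

\begin{lemma}\label{loc}
Let $B$ be a ball of radius $t$, let $u\in D(L^n)$, and put
$\|u\|_*=\|u\|_{L^2(2B)}+\|(t^2L)^nu\|_{L^2(2B)}$.
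\begin{itemize}
\item[(i)] If $(E_r)$ holds, then $\|u\|_{L^{r'}(B)}\le Ct^{-\gamma_r}\|u\|_*$.
\item[(ii)] If $(G_2)$ holds, then $\|t\nabla u\|_{L^2(B)}\le C\|u\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u=\Phi(t\SL)u+\widetilde\Phi(t\SL)(t^2L)^nu$. By locality, on $B$,
$$
u=\Phi(t\SL)(\chi_{2B}u)+\widetilde\Phi(t\SL)\big(\chi_{2B}(t^2L)^nu\big).
$$
Each of the two operators is $(1+t^2L)^{-n}$ times an operator bounded on $L^2$ uniformly in $t$. Apply \eqref{res} or \eqref{gres}.
\end{proof}

We use Gehring's lemma in the following form \cite[Chapter V]{Gi}. Let $1<m<\infty$ and $0\le g\in L^m(B_0)$. Suppose that $\av{g^m}B^{1/m}\le A\av g{2B}$ for all balls with $2B\subset B_0$. Then there are $\tilde m\in(m,\infty)$ and $C$, depending only on $n,m,A$, such that $\av{g^{\tilde m}}{B_0/4}^{1/\tilde m}\le C\av g{B_0}$.

\begin{lemma}\label{open}
If $1<p<2$ and $(E_p)$ holds, then $(E_r)$ holds for some $1<r<p$.
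\end{lemma}

\begin{proof}
Let $q=p'$, $f\in L^2$ and $u=e^{-t^2L}f$, so that $u\in L^q$. Fix a ball $B_0$ of radius $4t$ and put
$$
a^2=\av{|(t^2L)^nu|^2}{B_0},\qquad g=|u|^2+a^2.
$$
Let $B$ have radius $\rho$, with $2B\subset B_0$. Lemma~\ref{loc}(i) at scale $\rho\le2t$ gives
$$
\av{|u|^q}B^{2/q}\le C\av{|u|^2}{2B}+C(\rho/t)^{3n}a^2\le C\av g{2B}.
$$
Thus Gehring's lemma applies with $m=q/2$. With $\tilde q=2\tilde m>q$, it yields
$$
\|u\|_{L^{\tilde q}(B_0/4)}\le Ct^{-n(1/2-1/\tilde q)}\big(\|u\|_{L^2(B_0)}+\|(t^2L)^nu\|_{L^2(B_0)}\big).
$$
Cover $\RN$ by balls $B_0/4$ such that the $B_0$ have bounded overlap, and use $\ell^2\subset\ell^{\tilde q}$. We get $\|u\|_{\tilde q}\le Ct^{-n(1/2-1/\tilde q)}\|f\|_2$, which is the dual form of $(E_r)$ with $r'=\tilde q$.
\end{proof}

Finally we list some elementary properties of profiles. We have $\phi(u)=\phi(\max\{u,1\})$ and
\begin{equation}\label{prof}
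\phi\le\sum_{j\ge0}\phi_j\chi_{[0,2^{j+1})}.
\end{equation}
For $1\le p\le2$ we have $[\phi]_{2,2}\le[\phi]_{p,2}\le[\phi]_{p,p}$, and for $p<2$ also $[\phi]_{2,2}\le C_p[\phi]_{p,\infty}$. Replacing $\phi$ by $\phi(\cdot/4)$ changes $[\phi]_{p,q}$ by a factor bounded uniformly in $p,q\ge1$.

\section{An auxiliary square function}

\subsection{Local families}
A strongly continuous family of bounded linear operators $\theta_t:L^2(\RN)\to L^2(\RN;\mathbb C^d)$ is a \emph{local family} if each $\theta_t$ is $t$-local and
\begin{equation}\label{fam}
\int_0^\infty\|\theta_tf\|_2^2\frac{dt}t\le C\|f\|_2^2,\qquad\sup_{t>0}\|\theta_t(1+t^2L)^{2n}\|_{2\to2}\le C.
\end{equation}
If $(E_p)$ holds, such a family satisfies
\begin{equation}\label{size}
\|\theta_t\|_{p\to2}\le Ct^{-\gamma_p},\qquad\|\theta_t(1-\Phi(\rho\SL))\|_{p\to2}\le C(\rho/t)^{2n}t^{-\gamma_p}.
\end{equation}
This follows from \eqref{res} and the identity $1-\Phi(\rho\SL)=(\rho/t)^{2n}(t^2L)^n\widetilde\Phi(\rho\SL)$.

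We need two examples. If $\eta$ is even, $\eta(0)=0$, and $\widehat\eta$ is smooth and supported in $[-1,1]$, then $\eta(t\SL)$ is a local family by the spectral theorem. Its constants are controlled by finitely many derivatives of $\widehat\eta$.

If $(G_2)$ holds, then $\theta_t=t\nabla\Phi(t\SL)$ is a local family. The second bound in \eqref{fam} follows from \eqref{gres}. For the first, write $f=\sum_{i\in\mathbb Z}f_i$ with $f_i=\chi_{[2^i,2^{i+1})}(\SL)f$. By $(G_2)$, $\|\theta_tf_i\|_2\le Ca_i(t)\|f_i\|_2$, where $a_i(t)=\min\{2^it,(2^it)^{-1}\}$. By Cauchy--Schwarz, $\|\theta_tf\|_2^2\le C\sum_ia_i(t)\|f_i\|_2^2$, and it remains to integrate in $t$.

\begin{prop}\label{red}
Let $T$ be admissible. There are $\delta>0$ and local families $\theta^k$, $k\ge0$, with uniformly bounded constants and the following property. For each profile with $[\phi]_{2,2}<\infty$ there are profiles $\phi^{(k)}$ such that
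$$
T_\phi f\le C\sum_{k\ge0}2^{-k\delta}\A_{\phi^{(k)}}(\theta^kf),\qquad[\phi^{(k)}]_{p,q}\le C\big([\phi]_{p,q}+[\phi]_{2,2}\big),
$$
uniformly in $k$, $1\le p\le2$ and $1\le q\le\infty$.
\end{prop}

\begin{proof}
Say that an even function $\psi$ has \emph{order} $\kappa>0$ if $\psi(0)=0$ and
$$
|\widehat\psi^{(m)}(\xi)|\le C_m(1+|\xi|)^{-1-\kappa-m}\quad\text{for all }m\ge0.
$$
Even Schwartz functions vanishing at $0$ have every order. The functions $|s|e^{-|s|}$, $e^{-|s|}-\Phi(s)$ and $s^{2n}(e^{-|s|}-\Phi(s))$ have order $1$, as one sees from their Fourier transforms. For $s_H$ and $S_H$ take $\kappa=n$ and $r=2$. For $s_P$ and $S_P$ take $\kappa=1$ and $r$ as in $(P)$. In all cases $(E_r)$ holds and $\delta=\kappa-n/r'>0$.

\smallskip
\noindent{\it Step 1. Decomposition of a function $\psi$ of order $\kappa$.}
Let $\zeta\in C_0^\infty(-1,1)$ be even and equal to $1$ on $[-1/2,1/2]$. Define $\psi_k$ by $\widehat{\psi_k}(\xi)=\widehat\psi(\xi)\zeta(2^{-k}\xi)$. Then $\|\psi-\psi_k\|_\infty\le C2^{-k\kappa}$, and in particular $|\psi_k(0)|\le C2^{-k\kappa}$. Put $\Psi_{-1}=0$ and $\Psi_k(s)=\psi_k(s)-\psi_k(0)\Phi(2^ks)$ for $k\ge0$. Define $\eta_k$ by
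$$
\Psi_k(s)-\Psi_{k-1}(s)=2^{-k\kappa}\eta_k(2^ks).
$$
Then $\eta_k(0)=0$ and $\psi(s)=\sum_{k\ge0}2^{-k\kappa}\eta_k(2^ks)$ uniformly. For $k\ge1$,
$$
2^{-k\kappa}\widehat{\eta_k}(\xi)=2^k\widehat\psi(2^k\xi)\big(\zeta(\xi)-\zeta(2\xi)\big)-\psi_k(0)\widehat\Phi(\xi)+2\psi_{k-1}(0)\widehat\Phi(2\xi).
$$
So the $\widehat{\eta_k}$ are supported in $[-1,1]$ and bounded in every $C^m$. Hence
$$
\theta^k_s=\big(\eta_k(s\SL),\,(s^2L)^n\eta_k(s\SL)\big)
$$
are local families with uniform constants.

\smallskip
\noindent{\it Step 2. The horizontal integrals.}
Put $u_s=\eta_k(s\SL)f$. With $s=2^kt$,
$$
\A_\phi\big(\eta_k(2^kt\SL)f\big)(x)^2=\iint2^{kn}\phi\Big(\frac{2^k|x-y|}s\Big)|u_s(y)|^2\frac{dy\,ds}{s^{n+1}}.
$$
For $|x-y|\ge s$ we use the profile $2^{kn}\phi(2^k\max\{u,1\})$. Its $[\cdot]_{p,q}$ norm is at most $[\phi]_{p,q}$, because $2^{kn/2}\le2^{kn/p}$. For $|x-y|<s$ we use H\"older's inequality with $1/m=1-2/r'$, the bound $\|\phi(|\cdot|)\|_m\le C[\phi]_{2,2}^2$, and Lemma~\ref{loc}(i):
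\begin{align*}
\int_{B(x,s)}2^{kn}\phi\Big(\frac{2^k|x-y|}s\Big)|u_s|^2dy
&\le C2^{kn}(2^{-k}s)^{n/m}[\phi]_{2,2}^2\|u_s\|^2_{L^{r'}(B(x,s))}\\
&\le C2^{2kn/r'}[\phi]_{2,2}^2\int_{B(x,2s)}|\theta^k_sf|^2dy.
\end{align*}
By Minkowski's inequality, $\A_\phi(\psi(t\SL)f)$ therefore satisfies the asserted estimate with
$$
\phi^{(k)}(u)=2^{kn}\phi(2^k\max\{u,1\})+[\phi]_{2,2}^2\,\chi_{[0,2]}(u).
$$
This covers $s_H$ and $s_P$.

\smallskip
\noindent{\it Step 3. The vertical integrals.}
Write $e^{-s^2}$ or $e^{-|s|}$ as $\Phi+\psi$. The term $t\nabla\Phi(t\SL)$ is already a local family. For the other term, let $u=\psi(t\SL)f$. If $y\in B(z,t)$ and $y'\in B(z,2t)$, then $|x-y'|/4t\le\max\{1,|x-y|/t\}$. So Lemma~\ref{loc}(ii) gives
$$
\int_{B(z,t)}\phi\Big(\frac{|x-y|}t\Big)|t\nabla u|^2dy\le C\int_{B(z,2t)}\phi\Big(\frac{|x-y'|}{4t}\Big)\big(|u|^2+|(t^2L)^nu|^2\big)dy'.
$$
Integrate in $z$ and $t$. Then apply Step 2 to $\psi$ and $s^{2n}\psi$, with the profile $\phi(\cdot/4)$. Finally, combine the finitely many families that occur for each $k$ into one vector-valued family.
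\end{proof}

\subsection{Weighted $L^2$ estimate}
For a weight $w$, set
$$
W(y,t)=t^{-n}\int\phi(|x-y|/t)\,w(x)\,dx,\quad\text{so that}\quad\int(\A_\phi F)^2w\,dx=\iint|F|^2W\frac{dy\,dt}t.
$$
By \eqref{prof}, for each $A\ge1$,
\begin{equation}\label{W}
W(y,t)\le C_A[\phi]_{2,2}^2\,Mw(z)\quad\text{if }|y-z|\le At.
\end{equation}

\begin{prop}\label{L2}
Every local family satisfies
$$
\int\A_\phi(\theta f)^2w\,dx\le C[\phi]_{2,2}^2\int|f|^2Mw\,dx.
$$
\end{prop}

\begin{proof}
Let $E_\lambda=\{C_2[\phi]_{2,2}^2Mw>\lambda\}$. By \eqref{W} and locality, $\theta_tf=\theta_t(f\chi_{E_\lambda})$ on $\{W(\cdot,t)>\lambda\}$. Hence the left side equals
$$
\int_0^\infty\!\iint_{W>\lambda}|\theta_t(f\chi_{E_\lambda})|^2\frac{dy\,dt}t\,d\lambda\le C\int_0^\infty\!\int_{E_\lambda}|f|^2dx\,d\lambda,
$$
by \eqref{fam}. Fubini's theorem finishes the proof.
\end{proof}

\section{Proofs of Theorems 1.1, 1.2 and 1.3}

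\subsection{Weak-type estimates}

\begin{prop}\label{weak}
Let $\theta$ be a local family, let $1\le p<2$, and assume $(E_p)$. Then
$$
\|\A_\phi(\theta f)\|_{L^{p,\infty}(w)}\le C[\phi]_{p,2}\|f\|_{L^p(Mw)}.
$$
If $(E_1)$ holds, $C$ is uniform for $1\le p\le3/2$. For fixed $p>1$, the inequality also holds with $[\phi]_{p,\infty}$ in place of $[\phi]_{p,2}$.
\end{prop}

\begin{proof}
Let $A$ denote $[\phi]_{p,2}$ or $[\phi]_{p,\infty}$, according to the case, so that $[\phi]_{2,2}\le CA$. Fix $\lambda>0$ and let $\Omega=\{M(|f|^p)>\lambda^p\}$. This open set has finite measure, since $f\in L^2$. The Fefferman--Stein inequality \cite{FeS} gives $w(\Omega)\le C\lambda^{-p}\int|f|^pMw$. Let $v=w\chi_{\Omega^c}$, and define $V$ from $v$ as $W$ was defined from $w$. By Chebyshev's inequality at height $A\lambda$, it suffices to prove
\begin{equation}\label{goal}
\iint|\theta_tf|^2V\frac{dy\,dt}t\le CA^2\lambda^{2-p}\int|f|^pMw\,dx.
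\end{equation}

Let $d(y)=d(y,\Omega^c)$. Take a Whitney decomposition $\Omega=\bigcup Q_j$, with diameters $d_j$ satisfying $d_j\le d(Q_j,\Omega^c)\le4d_j$. The sets $Q_j^*=\{y:d(y,Q_j)\le d_j/2\}$ have bounded overlap, and $d(y)\ge d_j/2$ on $Q_j^*$. Put
$$
m_j=\inf_{Q_j^*}Mv,\qquad g_j=f\chi_{Q_j^*}.
$$
A ball meeting both $Q_j^*$ and $\Omega^c$ has radius at least $d_j/4$, so $Mv\le Cm_j$ on $Q_j^*$. Also $\|g_j\|_p^p\le C\lambda^pd_j^n$, because a ball of radius $Cd_j$ containing $Q_j^*$ meets $\Omega^c$. Since $2\gamma_p=n(2/p-1)$, it follows that
\begin{equation}\label{Sigma}
\Sigma:=\sum_jm_jd_j^{-2\gamma_p}\|g_j\|_p^2\le C\lambda^{2-p}\sum_jm_j\|g_j\|_p^p\le C\lambda^{2-p}\int|f|^pMw\,dx.
\end{equation}
We split the integral in \eqref{goal} into two regions.

\smallskip
\noindent{\it Case 1. $t<d(y)/10$.}
Here $y\in Q_j$ for some $j$, and $t<d_j/2$. Thus $\theta_tf(y)=\theta_tg_j(y)$. Since $v$ vanishes on $B(y,d_j)$,
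\begin{equation}\label{V}
V(y,t)\le Cm_j\sum_{i\ge0}\phi(2^id_j/t)\,(2^id_j/t)^n.
\end{equation}
Use \eqref{size}, substitute $u=2^id_j/t$, and note that $n+2\gamma_p=2n/p$. The contribution of this region is at most
$$
C\sum_jm_j\|g_j\|_p^2\sum_{i\ge0}(2^id_j)^{-2\gamma_p}\int_1^\infty\phi(u)u^{2n/p}\frac{du}u\le C[\phi]_{p,2}^2\,\Sigma.
$$

Now suppose that $p>1$ and $A=[\phi]_{p,\infty}$. Then $\phi(u)\le CA^2u^{-2n/p}$ for $u\ge1$, so \eqref{V} gives $V(y,t)\le CA^2m_j(t/d_j)^{2\gamma_p}$. The contribution is therefore at most $CA^2\Sigma$, provided that
\begin{equation}\label{HL}
\int_0^\infty t^{2\gamma_p}\|\theta_tg\|_2^2\frac{dt}t\le C\|g\|_p^2.
\end{equation}
To prove this, take $r<p$ from Lemma~\ref{open}. By \eqref{size} at the exponents $r$ and $2$,
$$
\|\theta_tg\|_2\le Ct^{-\gamma_r}\inf_{g=g'+g''}\big(\|g'\|_r+t^{\gamma_r}\|g''\|_2\big).
$$
So the left side of \eqref{HL} is bounded by a constant times the squared norm of $g$ in the real interpolation space $(L^r,L^2)_{\vartheta,2}$, where $\vartheta=1-\gamma_p/\gamma_r$. This space is $L^{p,2}$, which contains $L^p$. This proves \eqref{HL}.

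\smallskip
\noindent{\it Case 2. $t\ge d(y)/10$.}
Let $\Phi_j=\Phi(d_j\SL/2)$ and write $f=h+\sum_jb_j$, where
$$
h=f\chi_{\Omega^c}+\sum_j\Phi_j(f\chi_{Q_j}),\qquad b_j=(1-\Phi_j)(f\chi_{Q_j}).
$$
The $j$th terms are supported in $Q_j^*$, so both series converge in $L^2$. We have $|f|\le\lambda$ a.e.\ on $\Omega^c$, and $\|\Phi_j\|_{p\to2}\le Cd_j^{-\gamma_p}$. Proposition~\ref{L2} and bounded overlap give
$$
\iint|\theta_th|^2V\frac{dy\,dt}t\le CA^2\int|h|^2Mv\,dx\le CA^2\Big(\lambda^{2-p}\int|f|^pMw\,dx+\Sigma\Big).
$$

At a point $(y,t)$ of this region, only indices $j$ with $d(y,Q_j^*)\le t$ contribute to $\sum_j\theta_tb_j(y)$. For these, $d_j/2\le d(y)+t\le11t$, so $Q_j^*\subset B(y,Ct)$. Consequently their volumes $|Q_j|$ add up to at most $Ct^n$, and $V(y,t)\le CA^2m_j$ by \eqref{W}. By Cauchy--Schwarz,
$$
\Big|\sum_j\theta_tb_j(y)\Big|^2V(y,t)\le CA^2\sum_{j:\,d_j\le22t}m_j(t/d_j)^n|\theta_tb_j(y)|^2.
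$$
By the second bound in \eqref{size}, the integral of the right side is at most
$$
CA^2\sum_jm_j\|g_j\|_p^2\int_{d_j/22}^\infty(d_j/t)^{3n}t^{-2\gamma_p}\frac{dt}t\le CA^2\Sigma.
$$
Together with \eqref{Sigma}, this proves \eqref{goal}. When $A=[\phi]_{p,2}$, the constants depend on $p$ only through $(E_p)$ and $\sum_i2^{-2i\gamma_p}$, which gives the stated uniformity.
\end{proof}

\subsection{The upper bounds in Theorem 1.3}
By Proposition~\ref{red}, it suffices to prove them for $\A_\phi(\theta f)$ with $\theta$ a local family. To sum the weak-type estimates, we use that for non-negative $G_k$ and a suitable $C_\delta$,
$$
\Big\{\sum_k2^{-k\delta}G_k>C_\delta\lambda\Big\}\subset\bigcup_k\{G_k>2^{k\delta/2}\lambda\}.
$$
Parts (b) and (c) are then Proposition~\ref{weak}, and part (a) for $p=2$ is Proposition~\ref{L2}.

Let $1<p<2$ and take $r<p$ from Lemma~\ref{open}. For $\phi=\chi_{[0,\alpha]}$, regard $f\mapsto\A_\phi(\theta f)$ as an operator from the measure $Mw\,dx$ to the measure $w\,dx$. It is of weak type $(r,r)$ with norm $C\alpha^{n/r}$, and of strong type $(2,2)$ with norm $C\alpha^{n/2}$. By the Marcinkiewicz theorem it is of strong type $(p,p)$ with norm $C\alpha^{n/p}$. For a general profile, \eqref{prof} and $p/2\le1$ give
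$$
\int\A_\phi(\theta f)^pw\,dx\le C\sum_j\phi_j^{p/2}2^{jn}\int|f|^pMw\,dx,
$$
which is (a).

For (d) we use the duality argument of \cite{CW,GY}. Let $M_w$ be the centered maximal operator over cubes with respect to $w\,dx$. By the Besicovitch covering lemma, it is bounded on $L^s(w)$, $s>1$, uniformly in $w$. Also $M(hw)\le CMw\,M_wh$. So for $h\ge0$ of norm one in $L^{(p/2)'}(w)$, Proposition~\ref{L2} and H\"older's inequality give
\begin{align*}
\int\A_\phi(\theta f)^2hw\,dx&\le C[\phi]_{2,2}^2\int|f|^2Mw\,M_wh\,dx\\
&\le C[\phi]_{2,2}^2\Big(\int|f|^p(Mw)^{p/2}w^{1-p/2}dx\Big)^{2/p}.
\end{align*}
Taking the supremum over $h$ proves (d).\hfill$\Box$

\subsection{Proofs of Theorems 1.1 and 1.2}
All sufficiency statements follow from Theorem~\ref{th3}. For $s_P$, note that if $1<p<2$ and $p\le n/(n-1)$, then $(E_p)$ implies $(P)$ by Lemma~\ref{open}. Taking $w=1$ shows that the weighted estimates imply the unweighted ones. Two implications remain.

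\smallskip
\noindent{\it Necessity of $(E_p)$.}
Let $T$ be $s_H$ or $s_P$, with $\Theta_s=\psi(s\SL)$. Suppose that $T$ is of weak type $(p,p)$, where $1\le p<2$. Take $f\in L^2$ with $\|f\|_p=1$, and put
$$
G(x)^2=\int_t^{2t}\int_{B(x,t/2)}|\Theta_sf(y)|^2\frac{dy\,ds}{s^{n+1}}.
$$
Then $G(x)\le Tf(x')$ whenever $|x-x'|<t/2$. Hence $|\{G>\lambda\}|\le C\lambda^{-p}$ and $G\le Ct^{-n/p}$. It follows that
$$
\int_t^{2t}\|\Theta_sf\|_2^2\frac{ds}s\le C\|G\|_2^2\le Ct^{-n(2-p)/p}=Ct^{-2\gamma_p}.
$$
Summing over $t,2t,4t,\dots$ gives the same bound for the integral over $(t,\infty)$. For both choices of $\psi$ we have $\int_u^\infty\psi(s)^2ds/s\ge ce^{-2u^2}$ for $u>0$. Since $L$ is injective, the spectral theorem gives $\|e^{-t^2L}f\|_2^2\le Ct^{-2\gamma_p}$. This is $(E_p)$. For $p=1$, together with $(FS)$, it is equivalent to $(GE)$.

\smallskip
\noindent{\it Necessity of $(G_2)$.}
If $S_H$ is bounded on $L^2$, then $\int_0^\infty\|\nabla e^{-sL}f\|_2^2\,ds\le C\|f\|_2^2$. Applying Cauchy--Schwarz in
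$$
(1+t^2L)^{-1}=t^{-2}\int_0^\infty e^{-s/t^2}e^{-sL}\,ds
$$
gives \eqref{gres}. If $S_P$ is bounded on $L^2$, then $\int_0^\infty s\|\nabla e^{-s\SL}f\|_2^2\,ds\le C\|f\|_2^2$. In this case use
$$
(1+t\SL)^{-2}=t^{-2}\int_0^\infty se^{-s/t}e^{-s\SL}\,ds
$$
and the uniform boundedness of $(1+t\SL)^2(1+t^2L)^{-1}$.\hfill$\Box$

\subsection{The lower bounds in Theorem 1.3}
Fix a non-zero $f\in C_0^\infty(\RN)$. Since $\Theta f\not\equiv0$, the integral of $|\Theta f|^2$ over some set $B(y_0,t_0/2)\times(t_0,2t_0)$ is positive. On this set, $|x-y|/t\le\max\{1,2|x-y_0|/t_0\}$. Hence
$$
T_\phi f(x)\ge c\,\phi(2|x-y_0|/t_0)^{1/2},
$$
which proves the optimality of (a) and (b).

From now until the end of this section, $L=-\Delta$. Then $\Theta_tf=t^{-n}k(\cdot/t)*f$, where $k\in L^1$ and both $k$ and $\nabla k$ are bounded. The explicit formulas for the four kernels show that $|k|\ge c$ on $U=\{1/4<|y|<1/2\}$.

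For (d), take $f(x)=e^{ix_1}\zeta(x/R)$, with $\zeta\in C_0^\infty(\RN)$ equal to $1$ on the unit ball. Since $\widehat k(te_1)\ne0$ for $1\le t\le2$, we have $|\Theta_tf(y)|\ge c$ on $B(0,R/2)\times[1,2]$ for large $R$. So $T_\phi f(x)^2\ge c\int_{|y|<R/4}\phi(|y|)\,dy$ for $|x|<R/4$. Letting $R\to\infty$ proves the optimality of (d).

For (c), and again in Section 5, we use the functions
$$
f_\varepsilon(x)=\varepsilon|x|^{\varepsilon-n}\chi_{B(0,1)}(x),\qquad\|f_\varepsilon\|_1=\omega:=|S^{n-1}|.
$$
They are not in $L^2$, but the estimates under consideration extend to them by truncation and Fatou's lemma.

\begin{lemma}\label{spike}
There is $\varepsilon_0>0$ such that for $0<\varepsilon<\varepsilon_0$ and $x\ne0$,
$$
T_\phi f_\varepsilon(x)\ge c\,\Lambda_\varepsilon(\phi)\,|x|^{-n}\min\{|x|,1\}^\varepsilon.
$$
\end{lemma}

\begin{proof}
Let $\tau=\min\{t,1\}$ and split $\int k((y-z)/t)f_\varepsilon(z)\,dz$ at $|z|=\tau$. Since $\nabla k$ is bounded, the inner part is $\omega\tau^\varepsilon k(y/t)+O(\varepsilon\tau^\varepsilon)$. The outer part occurs only if $t<1$, and it is at most $\varepsilon\tau^\varepsilon\|k\|_1$. So for small $\varepsilon$,
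$$
|\Theta_tf_\varepsilon(y)|\ge ct^{-n}\tau^\varepsilon\quad\text{for }y\in tU.
$$
For these $y$ we have $\phi(|x-y|/t)\ge\phi(2|x|/t)$. Substitute $u=2|x|/t$ and note that $\tau\ge\min\{|x|,1\}/(2u)$ when $u\ge1/2$. This gives
$$
T_\phi f_\varepsilon(x)^2\ge c|x|^{-2n}\min\{|x|,1\}^{2\varepsilon}\int_{1/2}^\infty\phi(u)u^{2n-2\varepsilon}\frac{du}u.
$$
The last integral is at least $c\Lambda_\varepsilon(\phi)^2$.
\end{proof}

In particular, $T_\phi f_\varepsilon\ge c\Lambda_\varepsilon(\phi)$ on $\{1\le|x|\le2\}$. As $\varepsilon\to0$, $\Lambda_\varepsilon(\phi)$ increases to $[\phi]_{1,2}$. This proves the optimality of (c) and completes the proof of Theorem~\ref{th3}.\hfill$\Box$

\section{Proof of Theorem 1.4}

\subsection{The upper bound}
A family $\mathcal S$ of dyadic cubes is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. Put
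$$
\mathcal T_{\mathcal S,r}f=\Big(\sum_{Q\in\mathcal S}\av{|f|^r}{5Q}^{2/r}\chi_Q\Big)^{1/2}.
$$
The following stopping time argument is in the style of \cite{La,BBR}. What matters here is that it preserves the constant of Proposition~\ref{weak}.

\begin{prop}\label{sparse}
Let $\theta$ be a local family, assume $(E_1)$, and let $1\le r\le3/2$. For $1<p<\infty$, every weight $w$ and $f\in L^2$,
$$
\|\A_\phi(\theta f)\|_{L^p(w)}\le C[\phi]_{r,2}\sup_{\mathcal S}\|\mathcal T_{\mathcal S,r}f\|_{L^p(w)},
$$
with $C$ independent of $r$.
\end{prop}

\begin{proof}
For a dyadic cube $P$ of side $\ell$, define
$$
c_P(f)^2=\sum_{j\ge0}\phi_j\int_{2^{-j-2}\ell}^{2^{-j-1}\ell}\int_{3P}|\theta_tf(y)|^2\frac{dy\,dt}{t^{n+1}}.
$$
By locality, $c_P(f)=c_P(f\chi_{5P})$. Let $x\in P$ and let $t$ lie in the $j$th interval of integration. Then $B(x,2^{j+1}t)\subset3P\subset\overline B(x,2^{j+3}\sqrt n\,t)$. Therefore
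$$
\A_\phi(\theta f)^2\le\sum_Pc_P(f)^2\chi_P\le\A_{\tilde\phi}(\theta f)^2,\qquad\tilde\phi=\sum_j\phi_j\chi_{[0,2^{j+3}\sqrt n]},
$$
and summing a geometric series gives $[\tilde\phi]_{r,2}\le C[\phi]_{r,2}$.

Fix a dyadic cube $Q$ and put $\lambda_Q=C_1[\phi]_{r,2}\av{|f|^r}{5Q}^{1/r}$. Apply Proposition~\ref{weak} to $f\chi_{5Q}$ with $w=1$. For a sufficiently large constant $C_1$, it gives
$$
\Big|\Big\{x\in Q:\sum_{P\subset Q}c_P(f)^2\chi_P(x)>\lambda_Q^2\Big\}\Big|\le|Q|/2.
$$
Select the maximal dyadic cubes $Q'\subset Q$ for which $\sum_{Q'\subset P\subset Q}c_P(f)^2>\lambda_Q^2$. They lie in the set just estimated, so their total measure is at most $|Q|/2$. By maximality, the cubes $P\subset Q$ that lie in no selected cube satisfy $\sum c_P(f)^2\chi_P\le\lambda_Q^2\chi_Q$.

Start from all dyadic cubes of side $2^m$ and repeat this selection inside each selected cube. We obtain a sparse family $\mathcal S$ with
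$$
\sum_{\ell(P)\le2^m}c_P(f)^2\chi_P\le C_1^2[\phi]_{r,2}^2(\mathcal T_{\mathcal S,r}f)^2.
$$
Take norms and let $m\to\infty$.
\end{proof}

The next estimate is known \cite{CMP,BBR}. We include the proof because we need uniformity in $r$.

\begin{lemma}\label{spw}
Let $1<p<\infty$, $1\le r\le(1+p)/2$, $q=p/r$ and $K=[w]_{A_q}$. Then
$$
\|\mathcal T_{\mathcal S,r}f\|_{L^p(w)}\le C_{n,p}K^{\max\{1/2,\,1/(p-r)\}}\|f\|_{L^p(w)}.
$$
\end{lemma}

\begin{proof}
Let $\sigma=w^{1-q'}$ and $|f|^r=g\sigma$, so that $\int g^q\sigma=\|f\|_{L^p(w)}^p$. For $Q\in\mathcal S$ put
$$
X=\frac{w(7Q)}{w(E_Q)}\ge1,\qquad Y=\frac{\sigma(7Q)}{\sigma(E_Q)}\ge1.
$$
H\"older's inequality gives $|E_Q|^q\le w(E_Q)\sigma(E_Q)^{q-1}$, and hence $XY^{q-1}\le CK$. The cube of side $6\ell(Q)$ centered at any point of $Q$ lies between $5Q$ and $7Q$. Thus
$$
\av{|f|^r}{5Q}\le C\av\sigma{7Q}\inf_QM_\sigma g,\qquad\int_Qhw\le w(7Q)\inf_QM_wh\quad(h\ge0).
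$$
The $A_q$ condition also gives
\begin{equation}\label{Aq}
\av\sigma{7Q}^q\,w(7Q)\le K\sigma(7Q)=KY\sigma(E_Q).
\end{equation}

If $p\le2$, then $Y\le CK^{1/(q-1)}$ and \eqref{Aq} yield
$$
\int(\mathcal T_{\mathcal S,r}f)^pw\le\sum_Q\av{|f|^r}{5Q}^qw(Q)\le CK^{q'}\sum_Q\int_{E_Q}(M_\sigma g)^q\sigma\le CK^{q'}\|f\|_{L^p(w)}^p.
$$
This is the claim, since $q'/p=1/(p-r)$.

If $p>2$, then \eqref{Aq} and $XY^{q-1}\le CK$ give
\begin{align*}
\av\sigma{7Q}^{2/r}w(7Q)&\le(KY)^{2/p}X^{1-2/p}\,\sigma(E_Q)^{2/p}w(E_Q)^{1-2/p}\\
&\le CK^{\max\{1,\,2/(p-r)\}}\,\sigma(E_Q)^{2/p}w(E_Q)^{1-2/p}.
\end{align*}
For $h\ge0$, H\"older's inequality for the sum over $Q$ now gives
$$
\int(\mathcal T_{\mathcal S,r}f)^2hw\le CK^{\max\{1,\,2/(p-r)\}}\|M_\sigma g\|_{L^q(\sigma)}^{2/r}\|M_wh\|_{L^{(p/2)'}(w)}.
$$
The claim follows by duality and the boundedness of the centered maximal operators.
\end{proof}

Now let $[w]_{A_p}\le K$ and $\sigma=w^{-1/(p-1)}$, so that $[\sigma]_{A_{p'}}\le K^{1/(p-1)}$. The sharp reverse H\"older inequality \cite[Theorem 2.3]{HP} gives
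$$
\av{\sigma^{1+\nu}}Q^{1/(1+\nu)}\le2\av\sigma Q\quad\text{for }0<\nu\le c_nK^{-1/(p-1)}.
$$
Put $\varepsilon=cK^{-1/(p-1)}$ and $r=n/(n-\varepsilon)$. If $c$ is small, then $r\le\min\{3/2,(1+p)/2\}$, and $\nu=p(r-1)/(p-r)$ lies in the above range. Since $w^{-1/(p/r-1)}=\sigma^{1+\nu}$, we obtain $[w]_{A_{p/r}}\le2^{p-1}K$. Moreover,
$$
K^{\frac1{p-r}-\frac1{p-1}}\le e^{C\varepsilon\log K}\le C,\qquad[\phi]_{r,2}=\Lambda_\varepsilon(\phi).
$$
The upper bound in Theorem~\ref{th4} follows from Propositions \ref{red} and \ref{sparse} and Lemma~\ref{spw}.

\subsection{The lower bound}
Let $L=-\Delta$ and $0<\varepsilon<\varepsilon_0$, with $\varepsilon_0$ small. It suffices to construct a weight with
\begin{equation}\label{low}
[w]_{A_p}\le C\varepsilon^{1-p},\qquad\|T_\phi\|_{L^p(w)\to L^p(w)}\ge c\,\varepsilon^{-(p-1)\beta_p}\Lambda_\varepsilon(\phi),
\end{equation}
and then to choose $\varepsilon$ so that $C\varepsilon^{1-p}=K$.

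\smallskip
\noindent{\it Case 1. $1<p\le3$.}
Take $w=|x|^{(n-\varepsilon)(p-1)}$. Then $[w]_{A_p}\le C\varepsilon^{1-p}$ and $f_\varepsilon\in L^p(w)$. Lemma~\ref{spike} gives $T_\phi f_\varepsilon\ge c\varepsilon^{-1}\Lambda_\varepsilon(\phi)f_\varepsilon$ pointwise, and \eqref{low} follows.

\smallskip
\noindent{\it Case 2. $p>3$.}
Let $\delta=\varepsilon^{p-1}$ and $m=\lceil1/\delta\rceil$. For $1\le i\le m$, put $x_i=4^{-i}e_1$, $\rho_i=4^{-i}/10$ and
$$
F_i(x)=f_\varepsilon\big((x-x_i)/\rho_i\big).
$$
The supports of the $F_i$ are disjoint balls, and $\int F_i=\omega\rho_i^n$. Define
$$
v=1+\sum_{i=1}^mF_i,\qquad w=|x|^{\delta-n}v^{1-p}.
$$

We check the $A_p$ condition on a ball $B=B(z,\rho)$. Suppose first that $\rho\le|z|/10$. Then $|x|\approx|z|$ on $B$, and $B$ meets the support of at most one $F_i$. So on $B$ either $v=1$ or
$$
v\approx1+\varepsilon(|x-x_i|/\rho_i)^{\varepsilon-n},
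$$
and the function on the right has $A_1$ constant at most $C/\varepsilon$. Hence
$$
\av wB\av{w^{-1/(p-1)}}B^{p-1}\le C\big(\av vB/\inf_Bv\big)^{p-1}\le C\varepsilon^{1-p}.
$$
If $\rho>|z|/10$, we may replace $B$ by $B'=B(0,11\rho)$. Since $v\ge1$, we have $\av w{B'}\le C\rho^{\delta-n}/\delta$. Every $F_i$ whose support meets $B'$ has $\rho_i\le C\rho$, so $\av v{B'}\le C$. Thus $\av{w^{-1/(p-1)}}{B'}^{p-1}\le C\rho^{n-\delta}$. In both cases the $A_p$ product is at most $C\varepsilon^{1-p}$.

For any choice of signs, $f=\sum_i\pm F_i$ satisfies
$$
\|f\|_{L^p(w)}^p\le\sum_i\int F_i(x)|x|^{\delta-n}dx\le Cm.
$$
On $E=B(0,4^{-m}/2)$ we have $v=1$, so
$$
w(E)=\omega\delta^{-1}(4^{-m}/2)^\delta\ge cm.
$$
For $x\in E$, $5\le|x-x_i|/\rho_i\le15$. Since $T_\phi$ commutes with translations and dilations, Lemma~\ref{spike} gives $T_\phi F_i(x)\ge c\Lambda_\varepsilon(\phi)$ for every $i$. Averaging over independent random signs, we get
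$$
\mathbb E\,(T_\phi f(x))^2=\sum_i(T_\phi F_i(x))^2\ge cm\Lambda_\varepsilon(\phi)^2,\qquad x\in E.
$$
By Jensen's inequality, $\mathbb E\|T_\phi f\|_{L^p(w)}^p\ge cm^{1+p/2}\Lambda_\varepsilon(\phi)^p$. So the norm of $T_\phi$ on $L^p(w)$ is at least $cm^{1/2}\Lambda_\varepsilon(\phi)$. This is \eqref{low}, and Theorem~\ref{th4} is proved.\hfill$\Box$

\bigskip
\noindent{\bf Remarks.}

\smallskip
(i) For $s_P$, condition $(E_p)$ is not sufficient when $p>n/(n-1)$ and $n\ge5$. Let $L=-\Delta-(n-3)|x|^{-2}$. By \cite[Theorem 2.1]{KM}, its heat kernel is bounded above and below, with different constants $C$ and $c$, by
$$
Ct^{-n/2}\max\{1,\sqrt t/|x|\}\max\{1,\sqrt t/|y|\}\,e^{-|x-y|^2/ct}.
$$
The upper bound gives the Davies--Gaffney estimate, hence $(FS)$. It also gives injectivity, and $(E_p)$ for all $p>n/(n-1)$.

Let $f=\chi_{\{1<|x|<2\}}$ and $u(y,t)=e^{-t\SL}f(y)$. By subordination, $u(y,t)\approx t/|y|$ for $|y|<1/4$ and $t\le1$. So for a large constant $A$ we have $u(y,A|y|)-u(y,|y|)\ge1$ when $|y|<1/A$. By Cauchy--Schwarz,
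$$
\int_{|y|}^{A|y|}|t\partial_tu(y,t)|^2\frac{dt}{t^{n+1}}\ge c|y|^{-n}.
$$
Thus $s_Pf(0)=\infty$, and by Fatou's lemma $s_Pf(x)\to\infty$ as $x\to0$. The weights $w=\rho^{-n}\chi_{B(0,\rho)}$, $\rho<1/2$, have $Mw\le C$ on the support of $f$. Letting $\rho\to0$ shows that \eqref{a} fails for $s_P$ for every $1<p\le2$.

\smallskip
(ii) Suppose only that $(E_r)$ holds for some $1<r<2$, and let $T$ be admissible. Using the last assertion of Proposition~\ref{weak} in the proof of Proposition~\ref{sparse}, and Lemma~\ref{spw} with $r$ fixed, we get for $p>r$
$$
\|T_\phi f\|_{L^p(w)}\le C[\phi]_{r,\infty}[w]_{A_{p/r}}^{\max\{1/2,\,1/(p-r)\}}\|f\|_{L^p(w)}.
$$
This applies to $g_\mu^*$ for $1<\mu<2$, with $r=2/\mu$.

\smallskip
(iii) Some questions remain open. We have no necessary and sufficient condition for $s_P$ outside the range given in Theorem~\ref{th1}; there we prove only that $(P)$ together with $(E_{\min\{p,2\}})$ is sufficient. The lower bound in Theorem~\ref{th4} is proved only for the Laplacian. We also have not treated the general convolution kernels of minimal regularity allowed in \cite{Le}.

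\end{document}
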